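\documentclass[runningheads,envcountsame,envcountsect]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\vars}{\mathrm{vars}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathit{one}}
\newcommand{\val}{\mathit{val}}
\newcommand{\snd}{{!}\,}
\newcommand{\rcv}{{?}\,}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\zspn}[1]{\langle #1\rangle_{\ZZ}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Deterministic AC Deducibility Constraints\\ Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Deterministic AC Deducibility Constraints Are Undecidable}
\institute{}
\maketitle

\begin{abstract}
The search for attacks on a bounded number of sessions of a security protocol
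amounts to solving deducibility constraints modulo an equational theory. For a
plain associative-commutative operator, Bursuc, Comon-Lundh, and Delaune have
shown that such constraints are undecidable in general, and decidable if they
are well-formed and no right-hand side has more than one variable.
Deterministic protocols, in which every received message binds at most one
\emph{new} variable, fall between these two results. We prove that their
constraints are undecidable. A single right-hand side with two variables
suffices, even if one of the two is already bound. The result holds with or
without a unit element, for a fixed number of constants, variables, and
constraints, and in the presence of the usual cryptographic primitives and of
Diffie--Hellman exponentiation without inverses.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
Symbolic analysis of security protocols treats messages as terms and asks what
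an intruder who controls the network can deduce from them~\cite{DY83}. If the
number of sessions is bounded, an attack is a solution of a finite system of
\emph{deducibility constraints} $T_i \Vdash u_i$. Here $T_i$ is the set of
messages sent so far, and $u_i$ is the pattern that an honest agent expects
next. The systems that arise in this way are \emph{well-formed}: the sets $T_i$
only grow, and a variable is received before it is sent. Their satisfiability
is decidable for pairing and encryption~\cite{MS01,RT03}, and there are
decision procedures for protocols that use exclusive or~\cite{CKRT03,CS03} or
an Abelian group~\cite{MS05}. Many equational theories of interest can be
reduced to associativity and commutativity (AC) by the finite variant
property~\cite{CD05}, which makes a single AC operator $+$ a basic case of the
problem.

This case was investigated by Bursuc, Comon-Lundh, and Delaune~\cite{BCD07}.
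They proved that AC deducibility constraints are undecidable in general. They
also gave a decision procedure for well-formed systems that are \emph{simple},
which means that every pattern $u_i$ contains at most one variable. A pattern
$X+Y$ with two new variables does not describe a meaningful action, since it
leaves open how the agent is to split the message. The situation is different
if $X$ has been received before: then the message determines $Y$. We call a
system \emph{deterministic} if every pattern contains at most one new variable.
These are exactly the systems in which the received messages determine the
values of all variables. To the best of our knowledge, it has not been known
whether the decidability result of~\cite{BCD07} extends to them.

We show that it does not. Satisfiability is undecidable already for well-formed
systems in which every pattern is a variable, or a variable plus a constant,
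except for \emph{one} pattern $D+Y$ whose variable $D$ has been received
before. In this sense the restriction to simple systems cannot be relaxed even
for a single constraint.

A small example shows where the difficulty lies. Suppose that an agent sends a
constant $\op a$, receives $X = x\,\op a$, and answers with $X + \op c$. By
adding up $z$ copies of the answer, the intruder obtains
$xz\,\op a + z\,\op c$, so products of unknowns are within reach. But the
intruder never forgets $\op a$, and can pad this sum with further copies of it.
The message $y\,\op a + z\,\op c$ is therefore deducible whenever $y \ge xz$.
To encode polynomial equations we need the converse inequality $y \le xz$ as
well, and hence a known term that becomes \emph{more} useful to the intruder as
$x$ grows.

The exceptional pattern provides such a term. Let the agent send
$\op a + \op b$ and $\op a$, receive $D$, and then receive $D+Y$. The intruder
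can choose $D = x\,\op a$ and $Y = x\,\op b$, although $\op b$ itself is not
deducible. If we count $\op a$ as $+1$ and $\op b$ as $-1$, then $Y$ can be as
small as $-x$, but not smaller. Since we allow ourselves only one pattern of
this kind, all unknowns have to be negated at once, as the coordinates of one
vector, and the vector has to be taken apart afterwards using simple constraints
alone. Each of these constraints needs auxiliary terms that would ruin the other
ones, and a term that has been sent cannot be withdrawn. We solve this problem
with a sequence of tags that are introduced in one order and put to use in the
opposite order.

Sections~\ref{sec:prelim} and~\ref{sec:product} fix the notation and the
arithmetic problem that we reduce from. The encoding is given in
Sect.~\ref{sec:encoding} and proved correct in Sect.~\ref{sec:undecidability}.
In Sect.~\ref{sec:operators} we extend the result to intruders that can use
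further operators, and in Sect.~\ref{sec:subtraction} we explain why it depends
on the intruder being unable to subtract.

\paragraph{Related Work.}
The closest work is~\cite{BCD07}, discussed above. Reductions from Hilbert's
tenth problem that obtain products from multiples of a non-ground known term
occur there, and also in Delaune's undecidability proof for Abelian groups with
a homomorphism~\cite{Del06}. We take over this idea, as well as the common
device of using fresh constants to control which terms take part in a
deduction. Our contribution is to make the reduction work in a deterministic
system with only one non-simple constraint. Delaune, Lafourcade, Lugiez, and
Treinen~\cite{DLLT08} give a uniform approach for a class of monoidal theories
that includes exclusive or and Abelian groups. In both of these theories the
intruder can undo an addition. If $+$ is idempotent as well as associative and
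commutative, then satisfiability is in NP even for systems that are not
well-formed, as shown by Avanesov, Chevalier, Rusinowitch, and
Turuani~\cite{ACRT11}. The only external result needed for our undecidability
theorems is the theorem of Davis, Putnam, Robinson, and
Matiyasevich~\cite{Mat93}.

\section{Terms, Constraints, and Roles}
\label{sec:prelim}
Let $\Con$ be a finite set of \emph{constants}, written
$\op a, \op b, \op c, \op s$, possibly with indices. Variables are written as
capital letters. A \emph{term} is a formal sum of constants and variables with
coefficients in $\NN = \{0,1,2,\dots\}$. The empty sum is denoted by $0$, and
$\vars(F)$ is the set of variables that occur in a term or set of terms $F$. A
term without variables is \emph{ground}; we identify ground terms with vectors
in $\NN^{\Con}$. Vectors are always compared componentwise. A
\emph{substitution} $\sigma$ maps variables to ground terms. It is extended
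additively to terms and applied in postfix notation.

For a finite set $T$ of ground terms, $\spn{T}$ is the set of all sums
$\sum_{t \in T} \lambda_t\, t$ with $\lambda_t \in \NN$. These are the terms that
an intruder can deduce from $T$ by addition. We say that such a sum \emph{uses}
$t$ if $\lambda_t > 0$.

\begin{definition}[Constraint system]
\label{def:system}
A \emph{constraint system} is a sequence
$T_1 \Vdash u_1$, \dots, $T_n \Vdash u_n$, where each $T_i$ is a finite set of
non-zero terms and each $u_i$ is a non-zero term. A \emph{solution} is a
substitution $\sigma$ such that $u_i\sigma \in \spn{T_i\sigma}$ for all~$i$. A
solution is \emph{positive} if it maps no variable to $0$. The system is
\begin{enumerate}[\rm(i)]
\item \emph{well-formed}, if $T_1 \subseteq \dots \subseteq T_n$
  (``monotonicity'') and $\vars(T_i) \subseteq \vars(\{u_1,\dots,u_{i-1}\})$
  for all $i$ (``origination''),
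\item \emph{deterministic}, if it is well-formed and every $u_i$ contains at
  most one variable that does not occur in $u_1,\dots,u_{i-1}$,
\item \emph{simple}, if it is well-formed and $|\vars(u_i)| \le 1$ for all $i$.
  \qed
\end{enumerate}
\end{definition}

Solutions correspond to the theory ACU, where $+$ has a unit element, and
positive solutions to the theory AC, where it has none. Our proofs cover both
theories at the same time.

Condition (ii) holds for a well-formed system if and only if, for every $i$, the
messages $u_1\sigma,\dots,u_i\sigma$ determine $\sigma$ on the variables of
$u_1,\dots,u_i$. The ``only if'' part follows by induction and cancellation. For
the ``if'' part, suppose that $u_i$ contains two new variables $X$ and $Y$ with
coefficients $\beta$ and $\gamma$. Then adding $\gamma\,\op a$ to $X\sigma$ has
the same effect on these messages as adding $\beta\,\op a$ to~$Y\sigma$.

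It is convenient to present a system as the program of an honest agent. A
\emph{role} is a finite sequence of \emph{send} steps $\snd t$ and
\emph{receive} steps $\rcv u$. Its constraint system has one constraint
$T \Vdash u$ for each step $\rcv u$, where $T$ is the set of terms sent before
that step. Monotonicity is then automatic. We apply the notions of
Def.~\ref{def:system} to roles via their systems.

\begin{definition}[Almost simple system]
\label{def:almost-simple}
A well-formed system is \emph{almost simple} if one of its right-hand sides is a
sum $D+Y$ of two variables, where $D$ occurs in an earlier right-hand side, and
every other right-hand side has the form $X$ or $X + \op s$ for a variable $X$
and a constant $\op s$. \qed
\end{definition}

Every almost simple system is deterministic.

\section{Product Systems}
\label{sec:product}
The theorem of Davis, Putnam, Robinson, and Matiyasevich~\cite{Mat93} states
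that for every recursively enumerable set $R \subseteq \NN$ there are
polynomials $F$ and $G$ with coefficients in $\NN$ such that $n \in R$ if and
only if the equation $F(n,\vec y) = G(n,\vec y)$ has a solution $\vec y$ in
natural numbers. Deducibility constraints express inequalities more readily than
equations, so we first bring this problem into a suitable form.

\begin{definition}[Product system]
\label{def:product}
A \emph{product system} $S$ consists of signs
$\eps_1,\dots,\eps_k \in \{+1,-1\}$, where $k \ge 1$, a vector $v^0 \in \NN^m$,
where $m = 3k$, and non-zero vectors $v^1,\dots,v^l \in \NN^m$. For
$1 \le h \le k$, the \emph{$h$th block} of $S$ is the tuple
$(p,q,r,\eps) = (3h-2,\,3h-1,\,3h,\,\eps_h)$. We call $S$ \emph{solvable} if there
are $z_1,\dots,z_l \in \NN$ such that the vector
$v = v^0 + \sum_{i=1}^{l} z_i v^i$ satisfies
\begin{equation}
\label{eq:block}
  \eps\,(v_p v_q - v_r) \le 0
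\end{equation}
for every block $(p,q,r,\eps)$. \qed
\end{definition}

Thus a block with sign $+1$ demands $v_r \ge v_p v_q$, and a block with sign $-1$
demands $v_r \le v_p v_q$. Different blocks refer to different coordinates. They
interact only through the unknowns $z_i$.

\begin{lemma}
\label{lem:product}
For every recursively enumerable set $R \subseteq \NN$ there are product systems
$S_n$, $n \in \NN$, such that $S_n$ is solvable if and only if $n \in R$.
Moreover, $S_n$ is obtained from $S_0$ by adding $n$ to two fixed entries of
$v^0$, each of which is the third coordinate of a block.
\end{lemma}
\begin{proof}
Take $F$ and $G$ as above and consider the equation
$F(y_0,\vec y) = G(y_0,\vec y)$ with an additional unknown $y_0$. Write both sides
using binary sums and products, and introduce a new unknown for each compound
subexpression. This yields finitely many equations of the forms
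$x \cdot x' = y$ and $(x + x') \cdot 1 = y$, and one equation $x \cdot 1 = x'$
that identifies the two sides, where $x$ and $x'$ are unknowns or natural
numbers and $y$ is an unknown. Add the equation $y_0 \cdot 1 = n$. The resulting
equations have a common solution in $\NN$ if and only if $n \in R$.

Each equation has the shape $L_1 L_2 = L_3$ for affine forms $L_1,L_2,L_3$ with
coefficients in $\NN$. Create two blocks for it, one with each sign, and assign
$L_1,L_2,L_3$ to the three coordinates of either block. Let $v^0$ be the vector of
the constant parts of all these forms, and let $v^i$ be the vector of the
coefficients of the $i$th unknown, discarding unknowns that do not occur. The two
instances of~(\ref{eq:block}) together are equivalent to $L_1L_2 = L_3$. The
number $n$ occurs only as the form $L_3$ of the last equation.
\qed
\end{proof}

\section{The Encoding}
\label{sec:encoding}
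We fix a product system $S$ as in Def.~\ref{def:product} and construct a role
$\rho(S)$. It uses the variables $D$, $Y$, $P_1,\dots,P_m$, $W_0,\dots,W_m$ and
three kinds of constants:
\begin{enumerate}[(1)]
\item the \emph{counters} $\op a_1,\dots,\op a_m$ and $\op b_1,\dots,\op b_m$,
\item the \emph{tags} $\op c_0,\dots,\op c_m$, and
\item the \emph{seals} $\op s_0,\dots,\op s_m$ and $\op s'_1,\dots,\op s'_m$.
\end{enumerate}

Counters represent integer vectors. The \emph{balance} $\bal(t) \in \ZZ^m$ of a
ground term $t$ is the vector whose $j$th entry $\bal_j(t)$ is the coefficient of
$\op a_j$ in $t$ minus the coefficient of $\op b_j$ in $t$. The map $\bal$ is
additive and ignores tags and seals. We write $e_j$ for the $j$th unit vector of
$\ZZ^m$.

Tags and seals limit the use of sent terms. A term $t + \op c_j$ can be used only
to deduce messages that contain $\op c_j$. A seal will never occur in the value
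of a variable, so a term $t + \op s$ must be used exactly once to deduce an
instance of $X + \op s$, and it is useless everywhere else.

The intended values of the variables are as follows. The intruder chooses the
unknowns $z_i$ by supplying a term $D$ with balance $d = \sum_i z_i v^i$. The
variable $Y$ should have balance $-d$, and $P_j$ should have balance $d_j e_j$,
the projection of $d$ to the $j$th coordinate. In that case $Y + \sum_{i \ne j} P_i$
has balance $-d_j e_j$, so that one negation of the whole vector provides the
negation of every coordinate. Accordingly, we define for $1 \le j \le m$
\begin{align*}
  \one_j^{+1} &= \op a_j, &
  \val_j^{+1} &= P_j + v^0_j\,\op a_j, \\
  \one_j^{-1} &= \op b_j, &
  \val_j^{-1} &= Y + \textstyle\sum_{i \ne j} P_i + v^0_j\,\op b_j .
\end{align*}
Here and below, $i \ne j$ ranges over $\{1,\dots,m\} \setminus \{j\}$. The term
$\one_j^{\eps}$ has balance $\eps e_j$. With the intended values,
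$\val_j^{\eps}$ has balance $\eps v_j e_j$, where $v = v^0 + d$. For the $h$th
block $(p,q,r,\eps)$ we put
\begin{equation*}
  f_h = \val_p^{\eps} + \one_q^{-\eps}, \qquad
  g_h = \one_r^{\eps} + \one_p^{-\eps}, \qquad
  t_h = \val_q^{\eps} + \val_r^{-\eps},
\end{equation*}
and we let $t^* = t_1 + \dots + t_k$.

\begin{definition}[The role $\rho(S)$]
\label{def:role}
The role $\rho(S)$ consists of the following six phases, in this order.
\begin{enumerate}[\rm(A)]
\item For $j = 1,\dots,m$: \ $\snd(\op a_j + \op b_j)$.\\
  Then, for $j = m, m-1, \dots, 0$ in descending order: \
  $\snd \op c_j$; \ $\rcv W_j$.
\item For $i = 1,\dots,l$: \ $\snd \bigl(\sum_{j=1}^m v^i_j\,\op a_j\bigr)$.\\
  Then \ $\rcv D$; \ $\rcv(D+Y)$.
\item For $j = 1,\dots,m$: \ $\snd \op a_j$.\\
  Then, for $j = 1,\dots,m$: \ $\rcv P_j$.
\item For $h = 1,\dots,k$: \ $\snd(f_h + \op c_0)$; \ $\snd(g_h + \op c_0)$.\\
  Then \ $\snd(t^* + \op s_0)$; \ $\rcv(W_0 + \op s_0)$.
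\item For $j = 1,\dots,m$ in ascending order:\\
  $\snd(\op b_i + \op c_j)$ for all $i \ne j$; \ $\snd(D + \op s_j)$; \
  $\rcv(P_j + \op s_j)$.
\item For $j = 1,\dots,m$: \ $\snd \op b_j$.\\
  Then, for $j = 1,\dots,m$: \ $\snd(P_j + \op s'_j)$; \ $\rcv(W_j + \op s'_j)$.
  \qed
\end{enumerate}
\end{definition}

All terms sent in phases (A)--(C) are ground, and every variable occurs in a
receive step of these phases. Hence $\rho(S)$ is well-formed, and inspection of
its receive steps shows that it is almost simple. It has $5m+2$ constants,
$2m+3$ variables, and $4m+4$ constraints.

Phase (D) checks the inequalities of $S$. The value of $W_0$ has balance zero, so
the intruder has to compensate all positive entries of the balance of $t^*$ with
the help of the terms $f_h$ and $g_h$.

\begin{example}
\label{ex:square}
The inequality $4 \le z^2$ is the product system with the single block
$(1,2,3,-1)$ and the vectors $v^0 = (0,0,4)$ and $v^1 = (1,1,0)$. We obtain the
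following terms, shown with their intended balances:
\[
\begin{array}{@{}r@{\ }c@{\ }l@{\qquad\qquad}l@{}}
  f_1 &=& Y + P_2 + P_3 + \op a_2          & (-z,\ 1,\ 0) \\[0.5ex]
  g_1 &=& \op b_3 + \op a_1                & (1,\ 0,\ -1) \\[0.5ex]
  t^* &=& Y + P_1 + 2P_3 + 4\,\op a_3      & (0,\ -z,\ 4)
\end{array}
\]
The sum $t^* + \lambda f_1 + \mu g_1$ has no positive balance entry if and only if
$\mu \le \lambda z$, $\lambda \le z$, and $4 \le \mu$. Such $\lambda,\mu \in \NN$
exist if and only if $4 \le z^2$. \qed
\end{example}

The intruder is of course free to ignore our intentions. A balance that is too
large only makes phase (D) harder to pass, so it suffices to enforce lower bounds.
For $Y$, this is done by the step $\rcv(D+Y)$. For $P_j$, it is the purpose of the
$j$th round of phase (E), in which $P_j$ has to be deduced from $D$. The terms
$\op b_i + \op c_j$ permit the intruder to decrease every coordinate except the
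$j$th one.

The terms sent in phase (D) and in the earlier rounds of phase (E) are still
known at that point, however, and they \emph{can} decrease the $j$th coordinate.
This is where the order of the tags matters. The dangerous terms carry the tags
$\op c_0,\dots,\op c_{j-1}$, and these are exactly the tags that had not yet been
sent when $W_j$ was received. Phase (F) checks that $P_j$ is a part of $W_j$, and
thereby excludes these tags from $P_j$. That check requires the constants
$\op b_j$ to be disclosed, which is why it comes last.

\section{Undecidability}
\label{sec:undecidability}
We show first that every solution of $\rho(S)$ gives rise to a solution of $S$. Let
$B$ be the set of terms sent in phases (A)--(C). Every term in $B$ is ground,
contains no seal, and has a non-negative balance. Consequently,
\begin{equation}
\label{eq:base}
  \text{every $w \in \spn{B}$ contains no seal and satisfies $\bal(w) \ge 0$.}
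\end{equation}

\begin{lemma}
\label{lem:early}
Let $\sigma$ be a solution of $\rho(S)$ and let $d = \bal(D\sigma)$. Then:
\begin{enumerate}[\rm(i)]
\item For $0 \le j \le m$, the term $W_j\sigma$ has balance zero and contains none
  of the tags $\op c_0,\dots,\op c_{j-1}$.
\item There are $z_1,\dots,z_l \in \NN$ such that $d = \sum_i z_i v^i$.
\item $\bal(Y\sigma) \ge -d$, and $\bal(P_j\sigma) \ge 0$ for $1 \le j \le m$.
\item No variable of $\rho(S)$ is mapped to a term that contains a seal.
\end{enumerate}
\end{lemma}
\begin{proof}
The terms sent before $\rcv W_j$ are the sums $\op a_i + \op b_i$ and the tags
$\op c_j,\dots,\op c_m$. This proves (i). The terms sent before $\rcv D$ have
balance zero or one of the balances $v^1,\dots,v^l$, which proves (ii). The terms
$W_j\sigma$, $D\sigma + Y\sigma$, and $P_j\sigma$ all belong to $\spn{B}$, so (iii)
and (iv) follow from~(\ref{eq:base}).
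\qed
\end{proof}

We call a sent term \emph{sealed} if it contains a seal. Every receive step of
phases (D)--(F) has the form $\rcv(X + \op s)$ and is immediately preceded by a
step $\snd(t + \op s)$ with the same seal.

\begin{lemma}
\label{lem:seal}
Let $\sigma$ be a solution of $\rho(S)$, let $\snd(t+\op s)$; $\rcv(X+\op s)$ be
such a pair of steps, and let $U$ be the set of unsealed terms that are sent before
it. Then $X\sigma = t\sigma + w$ for some $w \in \spn{U\sigma}$.
\end{lemma}
\begin{proof}
Write $X\sigma + \op s$ as a sum of instances of terms sent so far. By
Lemma~\ref{lem:early}-(iv), this sum contains $\op s$ exactly once and contains no
other seal. For the same reason, the instance of a sent term contains just the seals
that are written in that term. The only sent term with the seal $\op s$ is
$t + \op s$. It is therefore used exactly once, and no other sealed term is used.
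Cancelling $\op s$ gives the claim.
\qed
\end{proof}

The next lemma establishes the lower bounds. Its proof goes through the role
backwards, from phase (F) to phase (E).

\begin{lemma}
\label{lem:lower}
Let $\sigma$ be a solution of $\rho(S)$, let $d = \bal(D\sigma)$, and let
$v = v^0 + d$. Then
$\bal(\val_j^{\eps}\sigma) \ge \eps v_j e_j$ for all $1 \le j \le m$ and
$\eps \in \{+1,-1\}$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}
\label{eq:proj}
  \bal(P_j\sigma) \ge d_j e_j \qquad \text{for } 1 \le j \le m.
\end{equation}
Lemma~\ref{lem:seal}, applied to the seal $\op s'_j$, yields
$P_j\sigma \le W_j\sigma$. By Lemma~\ref{lem:early}-(i), the term $P_j\sigma$
therefore contains none of the tags $\op c_0,\dots,\op c_{j-1}$.

Now apply Lemma~\ref{lem:seal} to the seal $\op s_j$. We get
$P_j\sigma = D\sigma + w$, where $w$ is a sum of instances of unsealed terms sent
before $\rcv(P_j + \op s_j)$. There are four groups of such terms:
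\begin{enumerate}[(1)]
\item the terms in $B$,
\item the terms $f_h + \op c_0$ and $g_h + \op c_0$,
\item the terms $\op b_i + \op c_{j'}$ with $1 \le j' < j$ and $i \ne j'$, and
\item the terms $\op b_i + \op c_j$ with $i \ne j$.
\end{enumerate}
Each term in groups (2) and (3) contains a tag that is absent from $P_j\sigma$, so
$w$ does not use it. Each term in groups (1) and (4) is ground, and the $j$th entry
of its balance is non-negative. Hence $\bal_j(w) \ge 0$ and
$\bal_j(P_j\sigma) \ge d_j$. All other entries of $\bal(P_j\sigma)$ are
non-negative by Lemma~\ref{lem:early}-(iii). This proves~(\ref{eq:proj}).

From (\ref{eq:proj}) and $\bal(Y\sigma) \ge -d$ we conclude that
\begin{align*}
  \bal(\val_j^{+1}\sigma) &\ \ge\ d_j e_j + v^0_j e_j \ =\ v_j e_j, \\
  \bal(\val_j^{-1}\sigma) &\ \ge\ -d + \textstyle\sum_{i \ne j} d_i e_i - v^0_j e_j
     \ =\ -v_j e_j,
\end{align*}
as required.
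\qed
\end{proof}

For $v \in \NN^m$, numbers $\lambda,\mu \in \NN$, and the $h$th block
$(p,q,r,\eps)$, define the vector
\begin{equation*}
  \Delta_h(v,\lambda,\mu) \ =\
  \eps\,\bigl((\lambda v_p - \mu)\,e_p + (v_q - \lambda)\,e_q + (\mu - v_r)\,e_r\bigr).
\end{equation*}
Expanding the definitions of $f_h$, $g_h$, and $t_h$ shows that this is the balance
of $(t_h + \lambda f_h + \mu g_h)\sigma$, provided that
$\bal(\val_j^{\pm1}\sigma) = \pm v_j e_j$ for all $j$. The terms $\val_j^{\pm1}$ enter
this sum with non-negative coefficients. So if we only know that
$\bal(\val_j^{\pm1}\sigma) \ge \pm v_j e_j$, then $\Delta_h(v,\lambda,\mu)$ is a
lower bound for the balance.

\begin{proposition}
\label{prop:sound}
If $\rho(S)$ has a solution, then $S$ is solvable.
\end{proposition}
\begin{proof}
Let $\sigma$ be a solution and let $v = v^0 + \bal(D\sigma)$. By
Lemma~\ref{lem:early}-(ii), $v$ has the form $v^0 + \sum_i z_i v^i$ with
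$z_i \in \NN$. In particular $v \ge 0$. It remains to verify~(\ref{eq:block}).

By Lemma~\ref{lem:seal} for the seal $\op s_0$, there are
$\lambda_h,\mu_h \in \NN$ and $w \in \spn{B}$ such that
\begin{equation*}
  W_0\sigma \ =\ w + \sum_{h=1}^{k}
   \bigl(t_h + \lambda_h (f_h + \op c_0) + \mu_h (g_h + \op c_0)\bigr)\sigma .
\end{equation*}
We take balances on both sides. The left-hand side gives zero by
Lemma~\ref{lem:early}-(i), and $\bal(w) \ge 0$ by~(\ref{eq:base}). With
Lemma~\ref{lem:lower} we obtain $\sum_h \Delta_h(v,\lambda_h,\mu_h) \le 0$. Since
different blocks have disjoint coordinates, the $h$th block $(p,q,r,\eps)$ satisfies
\begin{equation*}
  \eps\,(\lambda_h v_p - \mu_h) \le 0, \qquad
  \eps\,(v_q - \lambda_h) \le 0, \qquad
  \eps\,(\mu_h - v_r) \le 0 .
\end{equation*}
Multiply the second inequality by $v_p \ge 0$ and add the other two. The result is
$\eps\,(v_p v_q - v_r) \le 0$.
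\qed
\end{proof}

For the converse we spell out the intended solution. The values of the variables
$W_j$ are defined last, although they are received first. This causes no problem,
as a solution fixes all messages simultaneously.

\begin{proposition}
\label{prop:complete}
If $S$ is solvable, then $\rho(S)$ has a positive solution.
\end{proposition}
\begin{proof}
Let $z_1,\dots,z_l$ solve $S$, and put $d = \sum_i z_i v^i$ and $v = v^0 + d$. We use
the term $\kappa = \op a_1 + \op b_1$ to keep all values non-zero. For
$1 \le j \le m$ define
\begin{align*}
  D\sigma &= \kappa + \textstyle\sum_{i=1}^m d_i\,\op a_i, &
  P_j\sigma &= D\sigma + \textstyle\sum_{i \ne j} d_i\,(\op b_i + \op c_j), \\
  Y\sigma &= \kappa + \textstyle\sum_{i=1}^m d_i\,\op b_i, &
  W_j\sigma &= P_j\sigma + d_j\,\op b_j .
\end{align*}
Then $\bal(Y\sigma) = -d$ and $\bal(P_j\sigma) = d_j e_j$, so that
$\bal(\val_j^{\eps}\sigma) = \eps v_j e_j$ for both signs. For the $h$th block
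$(p,q,r,\eps)$ let $\lambda_h = v_q$, $\mu_h = v_p v_q$, and
$\delta_h = \eps\,(v_r - v_p v_q)$. By~(\ref{eq:block}) we have $\delta_h \in \NN$.
Define
\begin{equation*}
  W_0\sigma \ =\ \sum_{h=1}^{k}
   \bigl(t_h + \lambda_h (f_h + \op c_0) + \mu_h (g_h + \op c_0)
         + \delta_h\,\op a_{3h}\bigr)\sigma .
\end{equation*}
The right-hand side involves only the variables $Y$ and $P_j$. Every value of
$\sigma$ contains $\kappa$ and hence is non-zero, and no value contains a seal. We
check the receive steps phase by phase.

Phase (A): For $j \ge 1$ we have $\bal(W_j\sigma) = d_j e_j - d_j e_j = 0$. Moreover
$\Delta_h(v,\lambda_h,\mu_h) = -\delta_h e_{3h}$ for every $h$, which implies
$\bal(W_0\sigma) = 0$. A term with balance zero and without seals is a sum of terms
$\op a_i + \op b_i$ and of tags. For $j \ge 1$, no tag other than $\op c_j$ occurs in
$W_j\sigma$, and $\op c_j$ is sent before $\rcv W_j$. All tags are sent before
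$\rcv W_0$.

Phase (B): We have $D\sigma = \kappa + \sum_i z_i \sum_j v^i_j\,\op a_j$ and
$(D+Y)\sigma = 2\kappa + \sum_i d_i\,(\op a_i + \op b_i)$. Both are sums of terms
that have been sent.

Phase (C): The term $P_j\sigma$ equals
$\kappa + d_j\,\op a_j + \sum_{i \ne j} d_i\,(\op a_i + \op b_i)
+ \sum_{i \ne j} d_i\,\op c_j$, which lies in $\spn{B}$.

Phases (D)--(F): Add $\op s_0$, $\op s_j$, and $\op s'_j$ to both sides of the
equations that define $W_0\sigma$, $P_j\sigma$, and $W_j\sigma$, respectively. In each
case the right-hand side becomes the instance of the sealed term sent just before,
plus instances of unsealed terms sent earlier.
\qed
\end{proof}

The two propositions yield the main theorem.

\begin{theorem}
\label{thm:main}
Satisfiability of almost simple constraint systems, and hence of deterministic ones,
is undecidable, both modulo AC and modulo ACU. More precisely, for every recursively
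enumerable set $R \subseteq \NN$ there are almost simple roles $\rho_n$, $n \in \NN$,
such that the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $n \in R$.
\item $\rho_n$ has a positive solution.
\item $\rho_n$ has a solution.
\end{enumerate}
The role $\rho_n$ is obtained from $\rho_0$ by adding $n$ copies of a fixed ground term
to one fixed sent term.
\end{theorem}
\begin{proof}
Let $\rho_n = \rho(S_n)$ for the product systems $S_n$ of Lemma~\ref{lem:product}.
Then (i) implies (ii) by Prop.~\ref{prop:complete}, (ii) trivially implies (iii), and
(iii) implies (i) by Prop.~\ref{prop:sound}. If $r$ is the third coordinate of a block
with sign $\eps$, then the entry $v^0_r$ enters the role in one place only, namely as
the summand $v^0_r\,\one_r^{-\eps}$ of the sent term $t^* + \op s_0$. This proves the
last claim. In particular, $\rho_n$ is computable from~$n$, and undecidability follows
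by choosing a set $R$ that is not recursive.
\qed
\end{proof}

Whether a given substitution is a solution can be checked effectively. The
satisfiability problem is therefore complete for the recursively enumerable sets, and
there is no computable bound on the size of a smallest solution. Both statements hold
for a fixed number of constants, variables, and constraints, since these numbers do not
depend on $n$.

\section{Further Operators}
\label{sec:operators}
In protocol analysis, $+$ is rarely the only operator. Our roles do not use any other
one, but the intruder might, for instance by hiding a ciphertext in the value of a
variable. We show that this is of no help. The proof erases foreign subterms from a
solution, which is a standard technique in this area (cf.~\cite{RT03}).

Let $\Sigma$ be a set of further operator symbols. Its nullary symbols stand for public
names and for nonces of the intruder. In this section, ground terms are built from
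$\Con$, $\Sigma$, and $+$, and are taken modulo AC. Each of them is a non-empty sum whose
\emph{summands} are constants from $\Con$ or \emph{aliens} $f(t_1,\dots,t_n)$ with
$f \in \Sigma$ and $n \ge 0$. Constraint systems remain as in Def.~\ref{def:system}, so
they contain no symbols from $\Sigma$.

Instead of treating intruder models one by one, we compare them with a very strong
intruder. We write $T \vdash_{\max} u$ if $u$ belongs to the least set of ground terms
that contains $T$ and is closed under
\begin{enumerate}[(1)]
\item forming the sum of two terms,
\item applying a symbol from $\Sigma$, and
\item passing from a term with a summand $f(t_1,\dots,t_n)$ to any of the $t_i$.
\end{enumerate}

\begin{definition}[Admissible intruder model]
\label{def:admissible}
An \emph{intruder model} consists of a set of ground terms, called \emph{messages}, that
contains $\Con$ and is closed under $+$, and of a relation $T \vdash u$ between finite sets
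of messages and messages. It is \emph{admissible} if
\begin{enumerate}[\rm(i)]
\item $T \vdash u$ whenever $u$ is a non-empty sum of elements of $T$, repetitions allowed,
  and
\item $T \vdash u$ implies $T \vdash_{\max} u$.
\end{enumerate}
A constraint system is \emph{satisfiable in the model} if there is a mapping $\sigma$ from
variables to messages such that $T_i\sigma \vdash u_i\sigma$ for all $i$. \qed
\end{definition}

The Dolev--Yao intruder with pairing, symmetric and asymmetric encryption, signatures,
hashing, and addition is admissible, because each of its rules either applies an operator
or extracts an argument. Diffie--Hellman exponentiation can be included as well, with $+$
as the product of exponents and without inverses. The messages are then the normal forms
under $\op{exp}(\op{exp}(x,y),z) \to \op{exp}(x,y+z)$. The step from $\op{exp}(x,y)$ and
$z$ to $\op{exp}(x,y+z)$ is simulated by rules (3), (1), and~(2).

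For a ground term $t$, let $\pr(t) \in \NN^{\Con}$ be the result of deleting all alien
summands from $t$. The map $\pr$ is additive.

\begin{lemma}
\label{lem:erase}
Let $T_1 \Vdash u_1,\dots,T_n \Vdash u_n$ be a well-formed system, and suppose that
$T_i\sigma \vdash_{\max} u_i\sigma$ for all $i$. Then the substitution $\tau$ given by
$X\tau = \pr(X\sigma)$ is a solution in the sense of Def.~\ref{def:system}.
\end{lemma}
\begin{proof}
We have $\pr(t\sigma) = t\tau$ for every term $t$ of the system. By recursion on the size
of a ground term $t$, call $t$ \emph{$i$-good} if $\pr(t) \in \spn{T_i\tau}$ and all
arguments of all alien summands of $t$ are $i$-good. By monotonicity, a $j$-good term is
$i$-good whenever $j \le i$. The set of $i$-good terms is closed under rule (1) since $\pr$
is additive, under rule (2) since $\pr$ maps an alien to $0$, and under rule (3) by
definition.

We prove by induction on $i$ that $u_i\sigma$ is $i$-good. In view of the closure
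properties, it suffices to show that $t\sigma$ is $i$-good for every $t \in T_i$. Clearly
$\pr(t\sigma) = t\tau \in \spn{T_i\tau}$. An alien summand of $t\sigma$ is a summand of
$X\sigma$ for some $X \in \vars(t)$. By origination, $X$ occurs in some $u_j$ with $j < i$,
so the alien is also a summand of $u_j\sigma$. By the induction hypothesis its arguments are
$j$-good, and hence $i$-good. This completes the induction.

It follows that $u_i\tau = \pr(u_i\sigma) \in \spn{T_i\tau}$ for all $i$.
\qed
\end{proof}

The solution $\tau$ need not be positive. This does no harm, as Prop.~\ref{prop:sound}
applies to arbitrary solutions. To state the consequence for protocols, we say that a role
\emph{leaks} a constant $\op s \in \Con$ if some prefix of the role, followed by the step
$\rcv \op s$, is satisfiable in the given model.

\begin{theorem}
\label{thm:secrecy}
In every admissible intruder model, satisfiability of almost simple systems is undecidable.
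It is also undecidable whether a single run of a deterministic role leaks a given constant.
\end{theorem}
\begin{proof}
Let $\rho_n$ be the roles of Thm.~\ref{thm:main} for a non-recursive set $R$. If $n \in R$,
then $\rho_n$ has a positive solution, and this solution satisfies $\rho_n$ in the model by
Def.~\ref{def:admissible}-(i). Conversely, if $\rho_n$ is satisfiable in the model, then it
has a solution by Def.~\ref{def:admissible}-(ii) and Lemma~\ref{lem:erase}, so $n \in R$.

For the second claim, append the step $\snd \op s$ to $\rho_n$, where $\op s$ is a new
constant. The whole extended role, followed by $\rcv \op s$, is satisfiable in the model if
and only if $\rho_n$ is. A proper prefix followed by $\rcv \op s$ is never satisfiable.
Otherwise it would have a solution $\tau$ by Lemma~\ref{lem:erase}. But no term sent in the
prefix contains $\op s$, so by origination and induction on $i$, neither $T_i\tau$ nor
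$u_i\tau$ contains $\op s$. This is absurd for the last constraint. Hence the extended role
leaks $\op s$ if and only if $n \in R$.
\qed
\end{proof}

\section{Intruders That Can Subtract}
\label{sec:subtraction}
When the agent matches a message against $D+Y$, it cancels a summand that it already knows.
The intruder has no such operation. The same asymmetry is present in simple systems, where
matching against $X + \op a$ cancels a ground summand. Our encoding depends on it: an intruder
who knows $\op c_j$ and can subtract would strip the tag from $\op b_i + \op c_j$.

No other encoding can avoid this. Suppose that the intruder may also deduce $x$ from $x+y$ and
$y$. Then a term $u \in \NN^{\Con}$ is deducible from $T$ if and only if it lies in the
subgroup $\zspn{T}$ of $\ZZ^{\Con}$ generated by $T$, since $u \in \zspn{T}$ means that
$u + w \in \spn{T}$ for some $w \in \spn{T}$. The following proposition uses the kind of
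argument known from Abelian groups~\cite{MS05,DLLT08} (compare also the variant of the problem
studied in~\cite{BCD07}). We include it only to delimit Thm.~\ref{thm:main}.

\begin{proposition}
\label{prop:subtraction}
Given a deterministic system $T_1 \Vdash u_1,\dots,T_n \Vdash u_n$, it is decidable whether
there is a substitution $\sigma$ with $u_i\sigma \in \zspn{T_i\sigma}$ for all $i$. The same
holds if $\sigma$ is required to map no variable to $0$.
\end{proposition}
\begin{proof}
For a variable $X$, let $i(X)$ be the least $i$ with $X \in \vars(u_i)$. We process the
constraints from left to right and choose a representative $X\theta \in \ZZ^{\Con}$ for $X$ in
step $i(X)$. By origination, the group $L_i = \zspn{T_i\theta}$ is known at the beginning of
step $i$. Put $L_0 = \{0\}$. Say that $\sigma$ \emph{agrees} with $\theta$ on $X$ if
$X\sigma - X\theta \in L_{i(X)}$.

If $\sigma$ agrees with $\theta$ on all $X$ with $i(X) < i$, then $\zspn{T_i\sigma} = L_i$.
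Indeed, both groups contain $L_{i-1}$ by induction and monotonicity, and
$t\sigma - t\theta \in L_{i-1}$ for every $t \in T_i$. For such a $\sigma$ the $i$th constraint
can be expressed in terms of $\theta$, as follows.

Case 1: $u_i$ has no new variable. Then the constraint is equivalent to $u_i\theta \in L_i$,
which can be tested.

Case 2: $u_i = \beta X + w$, where $\beta \ge 1$, $X$ is new, and $w$ has no new variable. Then
the constraint says that $X\sigma$ lies in the set
$\{\,x \in \ZZ^{\Con} \mid \beta x + w\theta \in L_i\,\}$. This set is empty or a coset of the
group $L' = \{\,x \in \ZZ^{\Con} \mid \beta x \in L_i\,\}$. Since
$\beta L' \subseteq L_i \subseteq L'$, it is a union of finitely many cosets of $L_i$.
Representatives of these cosets can be computed by integer linear algebra, and we branch over
them as values of $X\theta$.

We obtain finitely many maps $\theta$ that pass all tests, and the solutions are exactly the
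substitutions that agree with one of them on all variables. It remains to check whether, for
some such $\theta$, every coset $X\theta + L_{i(X)}$ contains a vector of $\NN^{\Con}$, or a
non-zero one. This is an instance of integer linear programming.
\qed
\end{proof}

\section{Conclusions}
\label{sec:conclusions}
We have shown that determinism does not make well-formed AC deducibility constraints decidable.
One subtraction of a previously received message, performed once by one honest agent, is enough
to encode every recursively enumerable set. Together with the decision procedure for simple
systems in~\cite{BCD07}, this locates the boundary exactly in terms of the number of right-hand
sides with more than one variable: satisfiability is decidable if there is none, and undecidable
if there is one. The negative result persists when the standard cryptographic primitives or
Diffie--Hellman exponentiation without inverses are added. In these models, no algorithm decides
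secrecy for all deterministic roles, even for a single session.

The theorem has two limits. It relies on a variable, $Y$, whose value the intruder can choose but
cannot deduce at that point, so it does not apply to roles in which every variable is first
received on its own. And the number of constants, although fixed, grows with the size of a
Diophantine definition of a non-recursive set. We have not tried to minimize it, and we do not
know the least number of constants for which deterministic systems are undecidable.

\end{document}
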